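\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Representations of all partition quantum groups]{Irreducible representations and fusion rules of all partition quantum groups}
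\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Freslon and M. Weber attached to each projective partition $p$ a representation of an easy quantum group, whose commutant is a quotient of the algebra of a finite group $\Sym(p)$. We compute this quotient for every category of partitions, on any set of colours, and for every $N\geq 2$. This gives a list without repetitions of the irreducible representations, together with a product formula for their dimensions. We then determine all the fusion rules. They are given by a formula which is independent of $N$, followed by an explicit modification rule. No classification of categories of partitions is used.
\end{abstract}

\maketitle

\section{Introduction}

H. Weyl \cite{Weyl} constructed the irreducible representations of $O_N$ by letting the symmetric group $S_k$ act on traceless tensors of order $k$. He found that a Young diagram occurs precisely when its first two columns contain at most $N$ boxes. Tensor products are computed in two steps. One first uses a formula valid for large $N$, and then removes the forbidden diagrams by a \emph{modification rule}, see \cite{King}, \cite{KT} and \cite{Koike}. The purpose of this paper is to carry out the same programme for all quantum groups defined by partitions.

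These were introduced by T. Banica and R. Speicher \cite{BS} under the name of \emph{easy quantum groups}, and extended to arbitrary sets of colours by A. Freslon \cite{F}. The general study of their representations is due to A. Freslon and M. Weber \cite{FW}. To a projective partition $p$ they associate a representation $u_p$, a finite group $\Sym(p)$ and a surjection
\[
\Psi:\C[\Sym(p)]\longrightarrow\End(u_p).
\]
Every irreducible representation is thus of the form $u_p(\alpha)$ with $\alpha\in\Irr(\Sym(p))$. For noncrossing categories and $N\geq 4$ this leads to a complete theory. In general it does not say which $u_p(\alpha)$ are non-zero, nor what their multiplicities in a tensor product are.

Answers are known for particular families with crossings. T. Banica and R. Vergnioux treated the half-liberated group $O_N^*$ in \cite{BV}. S. Raum and M. Weber showed in \cite{RW1} that group-theoretical easy quantum groups are semi-direct products, to which Mackey theory applies. The closest general result is that of J. Flake and L. Maassen \cite{FM}. For one colour, they prove that the indecomposable objects of the \emph{interpolating} category are indexed by all pairs $(p,\alpha)$ up to equivalence, and they describe the associated graded ring of its Grothendieck ring. The representation category of the quantum group is a quotient of the interpolating category, and it is this quotient that we have to understand.

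Our main results are Theorems \ref{ThmIrr}, \ref{ThmModification} and \ref{ThmFusion}. They cover every partition quantum group with $N\geq 2$, in particular all orthogonal and unitary easy ones.
\begin{itemize}
\item We determine the kernel of $\Psi$. The non-vanishing of $u_p(\alpha)$ is equivalent to explicit inequalities on Young diagrams, a bound on the cliques of a graph and, for $N\leq 3$ only, a bound on the length of certain paths.
\item We give a product formula for $\dim u_p(\alpha)$.
\item We decompose $u_p(\alpha)\otimes u_q(\beta)$, and all tensor products of fundamental representations, into irreducible representations with their multiplicities.
\end{itemize}
For $N=2,3$ the last point is expressed through the largest category of partitions defining the quantum group. The rule involves signs, as the classical ones do. For $S_N$ its output consists of the Kronecker coefficients, and we do not claim a cancellation-free formula.

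The reason behind these results is that, whatever the category, the through-blocks of a projective partition can interact in only a few ways. Some of them form a chordal graph. The others fall into components which behave like tensor powers for $O_n$, $U_n$, $S_n$ or the Temperley--Lieb category. This reduces everything to classical results, which we use as building blocks. In particular, the complexes of Section \ref{SecFusion} are modelled on the Littlewood complexes of S. Sam, A. Snowden and J. Weyman \cite{SSW}.

The paper is organized as follows. Section \ref{SecPrelim} fixes the notations. Section \ref{SecStructure} contains the combinatorial structure theory. We classify the irreducible representations in Section \ref{SecIrr} and compute the fusion rules in Section \ref{SecFusion}. Section \ref{SecSpecial} gives a few examples.

\section{Partitions and quantum groups}\label{SecPrelim}

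\subsection{Partition quantum groups}

We fix a set of colours with an involution $x\mapsto\bar x$. A \emph{category of partitions} $\CC$ consists of sets $\CC(w,w')$ of partitions whose rows are coloured by the words $w$ and $w'$. It contains the identities and is stable under tensor product, composition, involution and rotation, where a rotated point has its colour conjugated.

We also fix $N\geq 2$ and set $V=\C^N$, with basis $(e_a)$, matrix units $e_{ab}$ and $\xi=\sum_a e_a$. A partition $r$ defines a linear map $T_r$ between tensor powers of $V$: a coefficient is $1$ if the indices are constant on each block, and $0$ otherwise. By \cite[Sec 3.2]{F}, there is a unique compact quantum group $\G$, generated by representations $u^x$ on $V$, such that $\Hom(u^{\otimes w},u^{\otimes w'})$ is spanned by the $T_r$ for $r\in\CC(w,w')$. Its representation ring is denoted by $R(\G)$.

The map $r\mapsto T_r$ respects the category operations up to positive scalars, and since $N\geq 2$ the line $\C T_r$ determines $r$. We will therefore often describe a partition by its linear map, ignoring positive scalars.

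\subsection{Projective partitions}

The following facts come from \cite[Sec 2]{FW}. Let $\Proj(w)$ be the set of $p\in\CC(w,w)$ with $p=p^*=pp$. Such a $p$ amounts to a partition of the points of $w$, in which each block either is joined to its copy in the other row or is not. We call the blocks of the first kind \emph{strands} and the others \emph{closed}. The set of strands is $S(p)$ and $t(p)=|S(p)|$. We have $q\preceq p$, that is $pq=q$, if and only if $q$ is obtained from $p$ by merging some strands and then closing some. The range $V_p$ of $T_p$ is a representation of $\G$, which we identify with $V^{\otimes S(p)}$. Projective partitions are always assumed to lie in $\CC$.

Write $p=p_u^*p_u$ for the through-block decomposition. A \emph{morphism} from $p$ to $q$ is a partition $f$ of $S(p)\sqcup S(q)$ such that $q_u^*fp_u\in\CC$. The morphisms span $\Hom_\G(V_p,V_q)$. They are stable under composition, adjoints, tensor products and rotation of an outer tensor factor, hence under the partial trace over such a factor. If $q\preceq p$, the inclusion $V_q\subset V_p$ is a morphism, so that endomorphisms of $p$ can be \emph{compressed} to $q$. An endomorphism of $p$ will be called a \emph{relation} of $p$.

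The isomorphisms are the morphisms which are bijections $S(p)\to S(q)$. Being isomorphic is the equivalence relation of \cite{FW}, and $\Sym(p)$ is the automorphism group of $p$. The representation $u_p$ acts on
\[
H_p=V_p\ominus\sum_{q\prec p}V_q .
\]

\begin{de}
A \emph{label} is an isomorphism class of pairs $(p,\alpha)$ with $\alpha\in\Irr(\Sym(p))$. We denote by $u_p(\alpha)$ the representation of $\G$ on $\Hom_{\Sym(p)}(\alpha,H_p)$.
\end{de}

The next statement is essentially contained in \cite[Sec 4]{FW}.

\begin{prop}\label{PropFW}
Each $u_p(\alpha)$ is zero or irreducible, and each irreducible representation of $\G$ arises from exactly one label.
\end{prop}

\begin{proof}
If a morphism $f:p\to q$ is not a bijection, then $f^*f\prec p$ or $ff^*\prec q$. Hence $f$ vanishes on $H_p$ or has range orthogonal to $H_q$, and $\Hom_\G(H_p,H_q)$ is spanned by isomorphisms. Irreducibility and uniqueness follow by the double commutant theorem. Any irreducible representation occurs in some $V_p$, and it occurs in $H_p$ if $t(p)$ is minimal.
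\end{proof}

\section{The relations of a projective partition}\label{SecStructure}

\subsection{Elementary relations}

For distinct strands $i,j$, we consider the \emph{cut}, \emph{cap}, \emph{transposition} and \emph{merger}
\[
s_i=\sum_{a,b}e_{ab}^{(i)},\quad
c_{ij}=\sum_{a,b}e_{ab}^{(i)}e_{ab}^{(j)},\quad
\tau_{ij}=\sum_{a,b}e_{ab}^{(i)}e_{ba}^{(j)},\quad
m_{ij}=\sum_{a}e_{aa}^{(i)}e_{aa}^{(j)},
\]
where the exponent indicates the tensor factor of $V_p$. They may or may not be relations of $p$. Our first lemma says that this can be tested locally. The use of partial traces for such a purpose goes back to \cite[Sec 2.5]{FW}.

Let $p\in\Proj(w)$ and let $I$ be an interval of $w$. The blocks of the \emph{restriction} $p|_I$ are the non-empty intersections of $I$ with blocks of $p$. Its closed blocks are the closed blocks of $p$ which are contained in $I$.

\begin{lem}\label{LemLocal}
The following hold.
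\begin{enumerate}
\item We have $p|_I\in\CC$. If $w$ is divided into consecutive intervals $I_1,\dots,I_r$, then $p\preceq p|_{I_1}\otimes\dots\otimes p|_{I_r}$.
\item Let $f$ be $s_i$, $c_{ij}$ or $\tau_{ij}$ for strands contained in $I$, or $m_{ij}$ for strands meeting $I$. Then $f$ is a relation of $p$ if and only if it is a relation of $p|_I$.
\end{enumerate}
\end{lem}

\begin{proof}
The partial trace over the points outside $I$ joins the two copies of each block which is not contained in $I$. It therefore turns $p$ into $p|_I$, and the relation $f$ of $p$ into the relation $f$ of $p|_I$. The domination is clear from the description of $\preceq$. Conversely, a relation $f$ of $p|_I$ can be tensored with identities and compressed to $p$.
\end{proof}

A colour $x$ is \emph{thick} if $x$ or $\bar x$ occurs in a block of size at least three of some element of $\CC$. Otherwise it is \emph{thin}.

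\begin{lem}\label{LemThick}
If $x$ is thick, then the one-block partition $\Delta_x$ from $x\bar x$ to $x\bar x$ belongs to $\CC$. In a block of an element of $\CC$, the colours are all thick or all thin.
\end{lem}

\begin{proof}
Using rotations and the involution, we find $r\in\CC(\emptyset,w_1xw_2)$ in which the block of $x$ meets both $w_1$ and $w_2$. Tensor $r$ with its mirror image in $\CC(\emptyset,\bar w_2\bar x\bar w_1)$, cap off $w_2\bar w_2$, and rotate $w_1$ and $\bar w_1$ to the upper row. The two lower points of the resulting partition $g$ lie in the same through-block, so that $gg^*=\Delta_x$. A rotation of $\Delta_x$ replaces a point of colour $x$ by three points in the same block, which gives the second assertion.
\end{proof}

We may thus speak of thick and thin strands. A thin strand is a single point of $w$.

\begin{de}
A strand $i$ of $p$ is \emph{cuttable} if $s_i$ is a relation, and \emph{rigid} if it is thick and not cuttable. The set $E(p)$ of \emph{elementary relations} consists of those relations of $p$ which are cuts, caps of thin strands or mergers of thick strands. We say that $p$ is \emph{normal} if every thick strand has at least two points and every cuttable thick strand consists of two consecutive points coloured $x\bar x$.
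\end{de}

Except for normality, these notions are invariant under isomorphisms. We also regard an elementary relation as a projective partition dominated by $p$.

\begin{lem}\label{LemNormal}
Every projective partition is isomorphic to a normal one, by an isomorphism preserving the colours and the order of the thin strands.
\end{lem}

\begin{proof}
Thick strands are enlarged by replacing $x$ with $x\bar xx$. Let now $k$ be a cuttable thick strand whose first point has colour $x$, and let $p''$ be the restriction of $p$ to the final interval starting at this point. The one-block partition from $x\bar xx$ to $x$ gives a morphism $\Delta_x\otimes p''\to p''$, $e_a\otimes v\mapsto e_{aa}^{(k)}v$. Precompose it with $s_k$, which is a relation of $p''$. The adjoint of the result moves the content of $k$ to $\Delta_x$ and closes $k$. Hence $p$ is isomorphic to the partition obtained by inserting a new strand $x\bar x$ just before $k$ and closing $k$. We do this for each such $k$.
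\end{proof}

From now on $p$ is normal, and its strands are ordered by their first points.

\begin{prop}\label{PropElementary}
Every $q\prec p$ is dominated by an elementary relation. In particular, $H_p$ is the joint kernel of $E(p)$.
\end{prop}

\begin{proof}
Let $I$ be a minimal interval with $q|_I\neq p|_I$. Assume first that two points of $I$ lie in distinct strands $i,j$ of $p$ but in one block of $q$. By minimality, the endpoints of $I$ are the only such pair, so that $i$ and $j$ meet $I$ in one point each. Moreover, any new closed block of $q|_I$ contains both endpoints. Thus $q|_I$ is either $m_{ij}$, in which case the strands are thick, or $c_{ij}$ with $i,j\subset I$, in which case they are single points and therefore thin.

If there is no such pair, then $q|_I$ is obtained by closing a strand $i\subset I$, which is unique since it contains both endpoints. In all cases Lemma \ref{LemLocal} yields an elementary relation of $p$, and it dominates $q$.
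\end{proof}

\begin{lem}\label{LemFirst}
Let $\sigma\in\Sym(p)$ be non-trivial, let $i$ be the first strand which it moves and set $j=\sigma^{-1}(i)$. If $i$ is thick, then $m_{ij}$ is a relation. If $i$ is not rigid, then $\tau_{ij}$ is a relation.
\end{lem}

\begin{proof}
Let $I$ be an initial interval meeting $i$ and no later strand. Take the partial trace of $p_u^*\sigma p_u$ over $I$, put back the identity on $I$, and compress to $p$. This joins the input and the output of each strand meeting both $I$ and its complement. It also traces out each strand contained in $I$ and replaces it by the identity. The strands fixed by $\sigma$ are not affected.

If $i$ is thick, let $I$ end at the first point of $i$. The result is $\sigma m_{ij}$. If $i$ is not rigid, normality allows us to let $I$ end at the last point of $i$. The result is $\sigma\tau_{ij}$. It remains to multiply by $\sigma^{-1}$.
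\end{proof}

\subsection{Thin strands}

Let $k$ be a thin strand of colour $x$, and let $p'$ and $p''$ be the restrictions of $p$ to the left and to the right of $k$. Let $j$ be a thin strand on the right. By Lemma \ref{LemLocal} and a rotation, $c_{kj}$ is a relation of $p$ if and only if
\[
R_j:\bar xx\otimes p''\to p'',\qquad e_a\otimes e_b\otimes v\mapsto e_{ab}^{(j)}v
\]
is a morphism. Likewise, $\tau_{kj}$ corresponds to the map $R'_j$ defined with $e_{ba}^{(j)}$. For $i$ on the left, $c_{ik}$ corresponds to
\[
L_i:p'\otimes x\bar x\to p',\qquad v\otimes e_a\otimes e_b\mapsto e_{ba}^{(i)}v .
\]
We say that $x$ is \emph{half-commutative} if the partition $\{\{1,4\},\{2,5\},\{3,6\}\}$ of the word $x\bar xx\bar xx\bar x$ is in $\CC$.

\begin{lem}\label{LemThin}
With these notations, the following hold.
\begin{enumerate}
\item If some $\tau_{kj}$ is a relation, or if $c_{ki}$ and $c_{kj}$ are relations for distinct $i,j$ on the same side of $k$, then $x$ is half-commutative.
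\item If $x$ is half-commutative and $c_{ki},c_{kj}$ are relations with $i\neq j$, then so is $\tau_{ij}$.
\item Let $c_{kj}$ be a relation, with $j$ on the right. Then $\tau_{kj}$ is a relation if and only if the crossing belongs to $\CC(\bar xx,\bar xx)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By symmetry we work on the right. Composing three copies of $R'_j$ and tracing out $p''$ gives a partition with coefficients
\[
\Tr(e_{b_1a_1}e_{b_2a_2}e_{b_3a_3})=\delta_{a_1b_2}\delta_{a_2b_3}\delta_{a_3b_1},
\]
which is the required one. In the second case, $R_i$ and $R_j$ give
\[
\Tr\big(e^{(i)}_{a_1b_1}e^{(j)}_{a_2b_2}e^{(i)}_{a_3b_3}e^{(j)}_{a_4b_4}\big)=\delta_{b_1a_3}\delta_{b_3a_1}\delta_{b_2a_4}\delta_{b_4a_2},
\]
and we cap the two cyclically adjacent points $b_4$ and $a_1$.

(2) If $i$ and $j$ are on the same side, say the right, feed the nested pairs $\sum e_a\otimes e_b\otimes e_b\otimes e_a$ into $R_i$ and $R_j$. If $i$ is on the left and $j$ on the right, apply to $k$ the map
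\[
e_g\mapsto\sum_{a,b}e_a\otimes e_b\otimes e_g\otimes e_a\otimes e_b ,
\]
which is a rotation of the partition above, and then apply $L_i$ and $R_j$. In both cases we get $\tau_{ij}$, which we compress to $p$.

(3) The crossing turns $R_j$ into $R'_j$. Conversely, $R_j$ and $R'_j$ give the partition with coefficients $\Tr(e_{ab}e_{dc})=\delta_{ac}\delta_{bd}$, a rotation of the crossing.
\end{proof}

A \emph{thin component} of $p$ is a connected component of the graph on the thin strands whose edges are the relations $c_{ij}$ and $\tau_{ij}$.

\begin{prop}\label{PropThin}
In a thin component $C$, either all strands are cuttable or none is. Moreover, $C$ is of one of the following types.
\begin{itemize}
\item \emph{Orthogonal}: $|C|\geq 2$ and all $c_{ij}$ and $\tau_{ij}$ are relations.
\item \emph{Unitary}: $C=C^+\sqcup C^-$, where one part may be empty. The transpositions are those inside a part and the caps are those between the parts.
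\item A \emph{chain}: $|C|\geq 3$, there is no transposition and the caps form a path. Some colour in $C$ is then not half-commutative.
\end{itemize}
\end{prop}

\begin{proof}
Cuttability is preserved by transpositions. If $s_k$ and $c_{kj}$ are relations, then so is $s_kc_{kj}s_k=s_ks_j$. Restricting it to the point $j$ shows that $j$ is cuttable.

The transpositions divide $C$ into equivalence classes. By conjugation, either all or none of the caps between two classes, or inside one class, are relations. Assume that a class $B$ has at least two elements. By points (1) and (2) of Lemma \ref{LemThin}, it is linked by caps to at most one class $B'$. If there is none, or if $B'=B$, we are done. Otherwise a strand of $B'$ is capped with all of $B$. If it were capped with a further strand, two of its partners would lie on the same side. All its partners would then be in one class, which is absurd. Hence $C=B\sqcup B'$.

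If there is no transposition, the same lemma shows that each strand has at most one partner on each side, and that a strand with two partners is not half-commutative. The caps then form a path, and $C$ is unitary if $|C|\leq 2$.
\end{proof}

\subsection{Thick strands}

Let $\Gamma$ be the graph on the thick strands of $p$ whose edges are the relations $m_{ij}$. The next lemma shows that it is chordal.

\begin{lem}\label{LemChordal}
The earlier neighbours of a vertex of $\Gamma$ are pairwise adjacent.
\end{lem}

\begin{proof}
Let $i,j$ be earlier neighbours of $k$, and let $I$ be the initial interval ending just before $k$. The restriction to $I$ of the projective partition $m_{ik}m_{jk}\preceq p$ is $m_{ij}\preceq p|_I$. We conclude by Lemma \ref{LemLocal}.
\end{proof}

\begin{lem}\label{LemCuttable}
Let $k$ be a cuttable thick strand, coloured $x\bar x$.
\begin{enumerate}
\item If the flip is a relation of $\Delta_x\otimes\Delta_x$, then the neighbours of $k$ are pairwise adjacent, and $\tau_{kl}$ is a relation for each cuttable neighbour $l$.
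\item Otherwise $k$ has at most two neighbours. If it has two, they lie in different connected components of $\Gamma\setminus\{k\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $p\preceq p'\otimes\Delta_x\otimes p''$, where $p'$ and $p''$ are the restrictions to the two sides of $k$. If a neighbour $j$ meets the right side, then $m_{kj}$ is a relation of $\Delta_x\otimes p''$. Capping the output $x\bar x$ gives a morphism
\[
\Delta_x\otimes p''\to p'',\qquad e_a\otimes v\mapsto e_{aa}^{(j)}v .
\]
We say that $\Delta_x$ \emph{acts on} $j$. The same holds on the left.

(1) A rotation of the flip is the morphism $g:e_b\mapsto\sum_ae_a\otimes e_b\otimes e_a$ from $\Delta_x$ to $\Delta_x^{\otimes3}$. If two neighbours $i,j$ meet opposite sides, apply $g$ and let the outer factors act on them. If they meet the same side, let the two factors of $\sum_ae_a\otimes e_a$ act on them. After compression to $p$ we get $m_{ij}$.

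Let $l$ be a cuttable neighbour. By normality it lies on one side, say the right, and $s_l$ is a relation of $p''$. Apply $g$, let the third factor act on $l$, apply $s_l$, and let the second factor act on $l$. We obtain
\[
e_b\otimes v\mapsto\sum_ae_a\otimes e_{bb}^{(l)}s_le_{aa}^{(l)}v=\sum_ae_a\otimes e_{ba}^{(l)}v ,
\]
which is $\tau_{kl}$.

(2) If two distinct neighbours $i,j$ meet the same side, then
\[
\Tr\big(e_{aa}^{(i)}e_{bb}^{(j)}e_{cc}^{(i)}e_{dd}^{(j)}\big)=\delta_{ac}\delta_{bd}
\]
gives a rotation of the flip. So there is at most one neighbour $i$ on the left and one neighbour $j$ on the right. Assume that a path avoiding $k$ joins them, and let $q\preceq p$ be the product of the mergers along it. Starting from $p'\otimes\Delta_x^{\otimes 3}\otimes p''$, let the outer copies of $\Delta_x$ act on $i$ and $j$, project onto $V_q$, and trace out $p'$ and $p''$. This gives $e_a\otimes e_b\otimes e_c\mapsto\delta_{ac}e_b$, again a rotation of the flip.
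\end{proof}

A \emph{thick component} of $p$ is a connected component $C$ of the subgraph of $\Gamma$ induced on the cuttable strands. Its \emph{boundary} $\partial C$ is the set of rigid strands adjacent to it. For a thin component we set $\partial C=\emptyset$.

\begin{prop}\label{PropThick}
A thick component $C$ is of one of the following types.
\begin{itemize}
\item \emph{Symmetric}: $C\cup\partial C$ is a clique and all $\tau_{ij}$ with $i,j\in C$ are relations.
\item A \emph{chain}: $C$ is not symmetric and has no transposition, and $C\cup\partial C$ is a path having $\partial C$ among its endpoints. If $|\partial C|=2$, its two elements lie in different connected components of $\Gamma\setminus C$. All strands of $C$ are in case (2) of Lemma \ref{LemCuttable}.
\end{itemize}
\end{prop}

\begin{proof}
Assume that some $k\in C$ is in case (1). Since $\tau_{kl}$ is an automorphism of $\Gamma$, each cuttable neighbour $l$ has the same closed neighbourhood as $k$. This neighbourhood is therefore $C\cup\partial C$, and $C$ is symmetric.

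Otherwise, case (2) gives the path and the separation property. If $\tau_{ij}$ is a relation, then $i$ and $j$ are adjacent by Lemma \ref{LemFirst} and have the same other neighbours. As a path has no triangle, $C\cup\partial C=\{i,j\}$ and $C$ is symmetric.
\end{proof}

Every non-rigid strand belongs to exactly one component. The components which are not chains will be called \emph{classical}.

\subsection{The symmetry group}

Let $W$ be the normal subgroup of $\Sym(p)$ generated by its transpositions of non-rigid strands. By Lemma \ref{LemFirst}, each of these lies within a component. Hence $W=\prod_CW_C$, where $W_C$ is $S_C$ in the orthogonal and symmetric cases, $S_{C^+}\times S_{C^-}$ in the unitary case, and trivial for a chain. If $A$ denotes the group of those elements of $\Sym(p)$ which are increasing on each $W$-orbit, then
\[
\Sym(p)=W\rtimes A .
\]
Let $\Omega$ be the set of maps $\omega$ from the rigid strands to $\{1,\dots,N\}$ which take different values on adjacent strands.

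\begin{prop}\label{PropSym}
The group $A$ acts freely on $\Omega$. Moreover, no element of $\Sym(p)$ exchanges the two parts of a unitary component.
\end{prop}

\begin{proof}
Assume that a non-trivial coset of $W$ fixes $\omega\in\Omega$. Choose $\sigma$ in it whose first moved strand $i$ is as late as possible, and set $j=\sigma^{-1}(i)$. We apply Lemma \ref{LemFirst}. If $i$ is not rigid, then $\sigma\tau_{ij}$ is in the coset and fixes $i$ and all earlier strands. If $i$ is rigid, then $i$ and $j$ are adjacent although $\omega(i)=\omega(j)$. Both are impossible.

Assume now that $\sigma$ exchanges $C^+$ and $C^-$. Among the $\sigma$-invariant $q\preceq p$ obtained by only merging thick strands, take one with the fewest strands, and put it in normal form. Let $W_0\subset\Sym(q)$ be generated by the transpositions of thin strands. The argument above, applied to $\sigma W_0$, shows that either $\sigma$ acts on $q$ as an element of $W_0$, or some $m_{i,\sigma^{-1}(i)}$ is a relation of $q$. In the latter case the product of its conjugates under the powers of $\sigma$ would contradict minimality.

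Thus, for $k\in C$, both $\tau_{k,\sigma(k)}$ and $c_{k,\sigma(k)}$ are relations of $q$. Applying Lemma \ref{LemThin}(3) first to $q$ and then to $p$, we see that $\tau_{k,\sigma(k)}$ is a relation of $p$. This is a contradiction.
\end{proof}

We can therefore choose the names $C^+$ and $C^-$ in an $A$-invariant way, and we do so.

\section{Irreducible representations}\label{SecIrr}

\subsection{Admissible labels}

For a thin component $C$, set $n_C=N-1$ if its strands are cuttable and $n_C=N$ otherwise. For a symmetric component, set $n_C=N-|\partial C|$. The irreducible representations $S^\lambda$ of $W_C$ are indexed by Young diagrams $\lambda$, or by pairs $\lambda=(\lambda^+,\lambda^-)$ in the unitary case. We write $\lambda'$ for the transposed diagram. With $n=n_C$, the following table defines a group $G_C$ and says when $\lambda$ is \emph{admissible}.
\[
\begin{array}{c|c|c}
\text{type of }C & G_C & \lambda\text{ is admissible if}\\ \hline
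\text{orthogonal} & O_n & \lambda'_1+\lambda'_2\leq n\\
\text{unitary} & U_n & (\lambda^+)'_1+(\lambda^-)'_1\leq n\\
\text{symmetric} & S_n & |\lambda|+\lambda_1\leq n
\end{array}
\]
For admissible $\lambda$, we denote by $[\lambda]$ the usual irreducible representation of $G_C$ with this index. In the symmetric case it is the Specht module of shape $(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. We set $D_C=\dim[\lambda]$.

To a chain we attach $(\ell,\delta)=(|C|,n_C)$ if it is thin, and $(\ell,\delta)=(2|C|+|\partial C|,\sqrt N)$ if it is thick. Let $P_j$ be the Chebyshev polynomials, with $P_0=1$, $P_1=X$ and $P_{j+1}=XP_j-P_{j-1}$. The chain is \emph{admissible} if $P_j(\delta)>0$ for all $j\leq\ell$, and we then set
\[
D_C=N^{-|\partial C|/2}P_\ell(\delta).
\]
Admissibility is automatic if $\delta\geq 2$, hence if $N\geq4$. For $\delta=1,\sqrt2,\sqrt3$ it means $\ell\leq1,2,4$ respectively.

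Let $\lambda=(\lambda_C)$ index an irreducible representation $S^\lambda$ of $W$, and let $A_\lambda$ be its stabilizer in $A$. Since $A$ respects the order on the $W$-orbits, $A_\lambda$ acts on $S^\lambda$ by permuting the tensor factors. By Clifford theory, the irreducible representations of $\Sym(p)$ are the
\begin{equation}\label{EqClifford}
\alpha=\Ind_{W\rtimes A_\lambda}^{\Sym(p)}(S^\lambda\otimes\rho),\qquad\rho\in\Irr(A_\lambda),
\end{equation}
where $(\lambda,\rho)$ is unique up to the action of $A$.

\begin{de}
The label $(p,\alpha)$ is \emph{admissible} if there are no $N+1$ pairwise adjacent rigid strands, every $\lambda_C$ is admissible and every chain is admissible.
\end{de}

\subsection{The classification}

For a rigid strand $i$, let $d_i$ be the number of its earlier rigid neighbours.

\begin{thm}\label{ThmIrr}
Let $\CC$ be any category of partitions and let $N\geq 2$. Then $u_p(\alpha)\neq0$ if and only if $(p,\alpha)$ is admissible. Thus $(p,\alpha)\mapsto u_p(\alpha)$ is a bijection from the admissible labels onto $\Irr(\G)$. For an admissible label written as in \eqref{EqClifford},
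\[
\dim u_p(\alpha)=\frac{\dim\rho}{|A_\lambda|}\prod_{i\text{ rigid}}(N-d_i)\prod_CD_C .
\]
\end{thm}

\begin{proof}
Write $E(p)=E_0\sqcup\bigsqcup_CE_C$, where $E_0$ consists of the mergers of two rigid strands and $E_C$ of the elementary relations involving a strand of $C$. All of them are diagonal on the rigid strands. Once the indices $\omega$ of the rigid strands are fixed, $E_C$ acts on $V^{\otimes C}$ only, with joint kernel $H_C(\omega)$. Proposition \ref{PropElementary} gives
\begin{equation}\label{EqH}
H_p=\bigoplus_{\omega\in\Omega}\bigotimes_CH_C(\omega).
\end{equation}
By Lemma \ref{LemChordal}, $\Omega$ is non-empty if and only if there are no $N+1$ pairwise adjacent rigid strands, and then $|\Omega|=\prod(N-d_i)$. Assume that this is the case.

For a classical component we have, as a representation of $W_C\times G_C$,
\begin{equation}\label{EqWeyl}
H_C(\omega)=\bigoplus_{\lambda\text{ admissible}}S^\lambda\otimes[\lambda].
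\end{equation}
Indeed, if $C$ is thin, the cuts replace $V$ by $\xi^\perp$, so that $H_C(\omega)$ is the space of traceless tensors, or of traceless mixed tensors, over $\C^n$. The formula is then that of \cite[Ch. V]{Weyl}, or of \cite{Koike}. If $C$ is symmetric and $m=|C|$, the joint kernel of the mergers has a basis indexed by the injections of $C$ into the $n$ indices outside $\omega(\partial C)$. It is therefore
\begin{equation}\label{EqInj}
\bigoplus_{|\lambda|=m}S^\lambda\otimes\Ind_{S_m\times S_{n-m}}^{S_n}(S^\lambda\boxtimes1),
\end{equation}
or zero if $m>n$. By the proof of Proposition \ref{PropFW} for the group $S_n$, the space $H_C(\omega)$ is the sum of the isotypic components which do not occur in lower tensor powers of $\C^n$. By Pieri's rule these are the ones whose first row has length $n-m$, and \eqref{EqWeyl} follows.

Let $C$ be a chain. If it is thin, consider its caps as operators on $(\C^n)^{\otimes C}$. If it is thick, consider its mergers and cuts, which alternate along the path, on $V^{\otimes(C\cup\partial C)}$. In both cases we get the $\ell-1$ generators of one of the standard representations of the Temperley--Lieb algebra $TL_\ell(\delta)$, in which the normalized trace is the Markov trace. By \cite[Sec 4]{Jones}, the projection onto their joint kernel has normalized trace $\delta^{-\ell}P_\ell(\delta)$ if the chain is admissible, and vanishes otherwise. So $H_C(\omega)=0$ for a non-admissible chain. For an admissible one, $D_C$ is the average of $\dim H_C(\omega)$ over all possible indices on $\partial C$.

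It follows that $Z=\Hom_W(S^\lambda,H_p)$ vanishes unless the label is admissible. If it is admissible, we claim that
\[
\dim Z=|\Omega|\prod_CD_C .
\]
By \eqref{EqH}, $\dim Z$ is a sum over $\Omega$ of products indexed by the components. Only the factors of chains with $\partial C=\{i,j\}$ can depend on $\omega$. For such a chain, apply a permutation of $\{1,\dots,N\}$ to the values of $\omega$ on the connected component of $j$ in $\Gamma\setminus C$. This preserves $\Omega$ and the other factors, and it leaves $\omega(i)$ unchanged by Proposition \ref{PropThick}. Averaging over $S_N$ replaces the factor of $C$ by $D_C$. Doing so for each chain proves the claim.

Finally, $u_p(\alpha)$ acts on $\Hom_{A_\lambda}(\rho,Z)$. By Proposition \ref{PropSym}, $A_\lambda$ permutes freely the summands of $Z$ indexed by $\Omega$. Hence $Z$ is a multiple of the regular representation, and $\dim u_p(\alpha)=\dim\rho\,\dim Z/|A_\lambda|>0$. The bijection follows from Proposition \ref{PropFW}.
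\end{proof}

The kernel of $\Psi$ is thus the sum of the matrix blocks of the non-admissible $\alpha$. Testing the diagrams with one row or one column gives the exact range of injectivity.

\begin{cor}\label{CorInjective}
The map $\Psi$ is injective if and only if $\Omega\neq\emptyset$, all chains are admissible, $|C|\leq n_C$ for the orthogonal and unitary components, and $2|C|\leq n_C$ for the symmetric ones. This holds in particular when $N\geq 2t(p)$.
\end{cor}

\section{Fusion rules}\label{SecFusion}

As in \cite{KT}, we attach a virtual representation $\chi_p(\alpha)$ to every label, admissible or not. We first multiply these elements and then identify them.

\subsection{The stable rule}

Two distinct elementary relations are \emph{compatible} if they involve disjoint sets of strands or if both are mergers. Let $\FF(p)$ be the set of subsets $F\subset E(p)$ with pairwise compatible elements. These elements commute, and their product is a projective partition $p_F\preceq p$. For $q\preceq p$ we set
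\[
E(p,q)=\{f\in E(p)\mid q\preceq f\}.
\]
Then $q\preceq p_F$ if and only if $F\subset E(p,q)$. Moreover $E(p,q)\in\FF(p)$, because a cut or a cap dominating $q$ determines a closed block of $q$. By Proposition \ref{PropElementary}, $E(p,q)$ is empty only for $q=p$.

Let $\det F=\Lambda^{|F|}\C^F$, placed in degree $|F|$, and set
\[
K(p)=\bigoplus_{F\in\FF(p)}\det F\otimes V_{p_F}.
\]
The signed sum of the inclusions $V_{p_F}\subset V_{p_{F\setminus\{f\}}}$ makes this a complex of representations of $\G\times\Sym(p)$. Tensor products of graded spaces obey the Koszul sign rule.

Let $K$ be a $\Z_2$-graded representation of $\G\times\Sigma$, where $\Sigma$ is a finite group, and let $\theta$ be a representation of $\Sigma$. We write $\langle\theta,K\rangle\in R(\G)$ for the Euler characteristic of $\Hom_\Sigma(\theta,K)$, and $K\equiv K'$ if these agree for all $\theta$. We define
\[
\chi_p(\alpha)=\langle\alpha,K(p)\rangle .
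\]
This gives an additive map $\chi:\Lambda\to R(\G)$, where $\Lambda$ is the free abelian group on all labels.

Let $\Sigma\subset\Sym(p)$ preserve a set $Q$ of projective partitions dominated by $p$. The stabilizer $\Sigma_q$ of $q\in Q$ maps to $\Sym(q)$, and we set
\[
[Q,\theta]=\sum_{q\in Q/\Sigma}\ \sum_{\gamma\in\Irr(\Sym(q))}\dim\Hom_{\Sigma_q}(\theta,\gamma)\,(q,\gamma)\ \in\Lambda .
\]
This element does not depend on $N$. By Frobenius reciprocity, $\chi[Q,\theta]=\langle\theta,\bigoplus_{q\in Q}K(q)\rangle$.

The next lemma is an equivariant form of the cross-cut argument of G.-C. Rota \cite{Rota}.

\begin{lem}\label{LemMobius}
Let $F_0\in\FF(p)$ and $E'\subset E(p)\setminus F_0$ be $\Sigma$-stable, each element of $E'$ being compatible with those of $F_0$. Let $Q$ be the set of $q\preceq p$ such that $E(p,q)$ contains $F_0$ and is disjoint from $E'$. Then
\[
K(p;F_0,E'):=\bigoplus_{F\in\FF(p),\,F\subset E'}\det F\otimes V_{p_{F_0\cup F}}\ \equiv\ \bigoplus_{q\in Q}K(q).
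\]
\end{lem}

\begin{proof}
Fix $\sigma\in\Sigma$. We compare its supertraces on the multiplicity spaces of $\G$, viewed as elements of $R(\G)\otimes\C$. In this proof all partitions and all sets $F$ are $\sigma$-invariant. The supertrace on $\det F$ is $(-1)^{o(F)}$, where $o(F)$ is the number of orbits of $\sigma$. The sum of these signs over the invariant subsets of a non-empty invariant set is zero.

Let $v(q)$ and $k(q)$ be the supertraces on $V_q$ and $K(q)$. Then
\[
k(q)=\sum_{r\preceq q}\nu(r,q)v(r),\qquad\text{where }\ \nu(r,q)=\sum_{F:\,q_F=r}(-1)^{o(F)} .
\]
For $r'\preceq q$ we have $\sum_{r'\preceq r\preceq q}\nu(r,q)=\sum_{F\subset E(q,r')}(-1)^{o(F)}=\delta_{r'q}$. Hence $\nu$ is the M\"obius function of the poset of invariant partitions, and $v(q)=\sum_{r\preceq q}k(r)$. The supertrace on $K(p;F_0,E')$ is therefore
\[
\sum_{q:\,F_0\subset E(p,q)}k(q)\sum_{F\subset E'\cap E(p,q)}(-1)^{o(F)}=\sum_{q\in Q}k(q).\qedhere
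\]
\end{proof}

Following \cite{FW}, let $X_\CC(p,q)$ be the set of $m\preceq p\otimes q$ which are dominated neither by some $l\otimes q$ with $l\prec p$ nor by some $p\otimes r$ with $r\prec q$. By \cite[Thm 4.27]{FW}, these are the elements of $\CC$ obtained by matching some strands of $p$ with strands of $q$ and merging or capping each matched pair. The group $\Sym(p)\times\Sym(q)$ acts on this set.

\begin{prop}\label{PropStable}
For all labels, and for every word $w$ with $\Sigma$ trivial,
\[
\chi_p(\alpha)\chi_q(\beta)=\chi[X_\CC(p,q),\alpha\boxtimes\beta],\qquad u^{\otimes w}=\chi[\Proj(w),1].
\]
\end{prop}

\begin{proof}
We have $K(p)\otimes K(q)=K(p\otimes q;\emptyset,E(p)\sqcup E(q))$. The corresponding set $Q$ in Lemma \ref{LemMobius} is $X_\CC(p,q)$ by Proposition \ref{PropElementary}. For the second formula, apply the lemma to the identity of $w$ with $F_0=E'=\emptyset$.
\end{proof}

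\subsection{The modification rule}

For the rest of this section we assume:
\begin{equation}\tag{$*$}
\text{every chain of every projective partition has }\delta\geq2 .
\end{equation}
This does not exclude any quantum group.

\begin{lem}\label{LemStar}
Condition $(*)$ holds if $N\geq4$. For $N=2,3$, it holds once $\CC$ is replaced by the category of all partitions $r$ such that $T_r$ is an intertwiner of $\G$.
\end{lem}

\begin{proof}
We can have $\delta<2$ only for a thick chain with $N\leq3$, or for a cuttable thin chain with $N=2$. The unit and the multiplication of $V_{\Delta_x}=\C^N$ are intertwiners, so that this representation is a magic unitary. For $N\leq3$ its entries commute \cite{Wang}, and the flip is an intertwiner. If $N=2$ and $x$ is the colour of a cuttable thin strand, then $u^x$ is the sum of two one-dimensional representations $g$ and $h$. Since $ab^{-1}c=cb^{-1}a$ for all $a,b,c\in\{g,h\}$, the colour $x$ is half-commutative in the larger category. Propositions \ref{PropThick} and \ref{PropThin} now exclude both kinds of chains.
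\end{proof}

Let us recall the classical rules. To a classical component with $n=n_C\geq0$ and an index $\lambda$, we attach a sequence $y(\lambda)$ and a reflection group acting on such sequences. Below, $i\geq1$.
\begin{itemize}
\item Orthogonal case: $y_i=\lambda'_i-i+1-n/2$. The group consists of the finitary permutations with an even number of sign changes.
\item Unitary case: $y_i=(\lambda^+)'_i-i$ and $y_{1-i}=n-(\lambda^-)'_i+i-1$. The group consists of the finitary permutations.
\item Symmetric case: $y_0=n-|\lambda|$ and $y_i=\lambda_i-i$. The group consists of the finitary permutations.
\end{itemize}
We call $\lambda$ \emph{singular} if a reflection fixes $y(\lambda)$. Otherwise there is a unique element $g$ of the group such that $g\,y(\lambda)=y(\mu)$ with $\mu$ admissible, and we set $\varepsilon(\lambda)=\det g$. In the three cases respectively, $\mu$ has $2r$ boxes fewer than $\lambda$, $r$ boxes fewer in each diagram, or $r$ boxes fewer. Here $r\geq0$, and $r=0$ only if $\lambda$ is admissible.

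For $\omega\in\Omega$, let $K_C(\omega)$ be the complex defined like $K(p)$ from the action of $E_C$ on $V^{\otimes C}$. The group $G_C$ acts on it. In the thin case it acts on $V$, fixing $\xi$ if the strands are cuttable, and by the conjugate action on the strands of $C^-$. In the symmetric case it permutes the indices outside $\omega(\partial C)$. There we also let $S_{N-n}$ permute the indices in $\omega(\partial C)$, and the elements of $\partial C$ and $E_C$ accordingly. We set $\widetilde G_C=S_n\times S_{N-n}$ in the symmetric case, with the second factor acting trivially on $[\mu]$, and $\widetilde G_C=G_C$ otherwise.

\begin{lem}\label{LemEuler}
The following hold.
\begin{enumerate}
\item Let $C$ be classical. As a virtual representation of $\widetilde G_C$, the Euler characteristic of $\Hom_{W_C}(S^\lambda,K_C(\omega))$ is $0$ if $\lambda$ is singular and $\varepsilon(\lambda)[\mu]$ otherwise.
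\item If $C$ is a chain, the homology of $K_C(\omega)$ is $H_C(\omega)$, in degree $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C$ be thin. For a fixed set $F$ of caps, the alternating sum over the cuts replaces $V$ by $\xi^\perp$ on the uncapped strands. We are left with the sum over $F$ of $\det F$ tensored with one copy of $\C^n$ for each uncapped strand. Its $S^\lambda$-multiplicity space is the underlying graded space of the Littlewood complex of $\lambda$ for $O_n$ or $GL_n$. The assertion is then the specialization theorem of \cite{KT} and \cite{Koike}, in the form given in \cite[Sec 4 and 5]{SSW}.

Let $C$ be symmetric and $m=|C|$. For a fixed set of $j$ cuts, the alternating sum over the mergers is their joint kernel. This is \eqref{EqInj} for the $m-j$ remaining strands, with a trivial action of $S_{N-n}$. The Frobenius characteristic of our virtual representation is therefore
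\[
\sum_j(-1)^jh_{n-m+j}\,s_{\lambda/(1^j)} .
\]
This is the expansion along the first row of the Jacobi--Trudi determinant of $(n-m,\lambda_1,\lambda_2,\dots)$. Sorting its rows gives the assertion.

(2) Assume first that $C$ is not a cuttable thin chain. The same complex can be formed for any module over $TL_\ell(\delta)$, and $K_C(\omega)$ is a direct summand of one of these. The algebra is semisimple because $\delta\geq2$, so it suffices to treat the regular module. There, the term indexed by $F$ is spanned by the diagrams having the arcs prescribed by $F$ on their output side. The complex splits, diagram by diagram, into augmented chain complexes of simplices, so it is exact in positive degrees. For a cuttable thin chain, take first the homology with respect to the cuts. This leaves the previous complex for $V/\C\xi\simeq\xi^\perp$.
\end{proof}

Let $\alpha$ be as in \eqref{EqClifford}. Assume that $\Omega\neq\emptyset$ and that no $\lambda_C$ is singular, and let $\mu_C$ and $r_C$ be given by the classical rules. We define $F_0\in\FF(p)$ by taking
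\begin{itemize}
\item in an orthogonal component, the caps pairing the last $2r_C$ strands consecutively,
\item in a unitary component, the caps pairing the last $r_C$ strands of $C^+$ with those of $C^-$, in order,
\item in a symmetric component, the cuts of the last $r_C$ strands.
\end{itemize}
Let $W'\subset W$ be the subgroup fixing these strands. Then $\mu=(\mu_C)$ indexes a representation $S^\mu$ of $W'$, and the group $W'\rtimes A_\lambda$ preserves $F_0$. Let $\eta$ be the signature of the action of $A_\lambda$ on the components with $\varepsilon(\lambda_C)=-1$.

\begin{de}
The \emph{modification} is the additive map $\mathsf M:\Lambda\to\Lambda$ such that $\mathsf M(p,\alpha)=0$ if $\Omega=\emptyset$ or some $\lambda_C$ is singular, and otherwise
\[
\mathsf M(p,\alpha)=\Big(\prod_C\varepsilon(\lambda_C)\Big)\,\big[\{q\preceq p\mid E(p,q)=F_0\},\ S^\mu\otimes\rho\otimes\eta\big],
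\]
with $\Sigma=W'\rtimes A_\lambda$. Here a normal representative is fixed for each label.
\end{de}

The map $\mathsf M$ fixes the admissible labels, for which $F_0=\emptyset$. It sends any other label to a combination of labels with fewer strands.

\begin{thm}\label{ThmModification}
If $(p,\alpha)$ is admissible, then $\chi_p(\alpha)=u_p(\alpha)$. Moreover, $\chi\circ\mathsf M=\chi$.
\end{thm}

\begin{proof}
Relations from different parts of $E(p)=E_0\sqcup\bigsqcup E_C$ are compatible. Hence $K(p)$ is the sum, over all choices $\omega$ of indices on the rigid strands, of $\bigotimes_CK_C(\omega)$ tensored with the exterior algebra on those edges of $E_0$ whose ends have equal indices. The part of the differential which removes elements of $E_0$ commutes with $\G\times\Sym(p)$, and it is exact on the summands with $\omega\notin\Omega$. This gives
\begin{equation}\label{EqChi}
\chi_p(\alpha)=\Big\langle\rho,\ \bigoplus_{\omega\in\Omega}\bigotimes_CM_C(\omega)\Big\rangle,\qquad M_C(\omega)=\Hom_{W_C}(S^{\lambda_C},K_C(\omega)),
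\end{equation}
where $M_C=K_C$ for a chain. In particular $\chi_p(\alpha)=0$ if $\Omega=\emptyset$. Otherwise we define graded spaces $M'_C(\omega)$ as follows.
\begin{enumerate}
\item[(a)] If the label is admissible, let $M'_C=\Hom_{W_C}(S^{\lambda_C},H_C)$ for all $C$.
\item[(b)] If some $\lambda_C$ is singular, let $M'_C=0$ for these components and $M'_C=M_C$ for the others.
\item[(c)] In the remaining case, let $M'_C=M_C$ for the chains. For classical $C$, let $K'_C$ be the complex built, inside the range of $F_0\cap E_C$, from the relations of $E_C\setminus F_0$ compatible with $F_0$. It is the complex of the same type on the remaining strands. We let $M'_C$ be $\Hom_{W'_C}(S^{\mu_C},K'_C)$, tensored with an odd line if $\varepsilon(\lambda_C)=-1$.
\end{enumerate}
We claim that all the $M_C$ can be replaced by the $M'_C$ in \eqref{EqChi}.

Let $C$ be classical. By Lemma \ref{LemEuler} and \eqref{EqWeyl}, $M_C$ and $M'_C$ have the same Euler characteristic over $\widetilde G_C$. By semisimplicity they are of the form $M\oplus Y\oplus\Pi Y$ and $M\oplus Y'\oplus\Pi Y'$, where $\Pi$ reverses the parity. So they admit $\widetilde G_C$-equivariant odd differentials and an equivariant even quasi-isomorphism $M_C\to M'_C$. We choose these maps once for each type and each value of $(n,\lambda)$. We then transport them to every $(C,\omega)$ using the order of the strands and, in the symmetric case, a permutation of the indices sending $\{n+1,\dots,N\}$ onto $\omega(\partial C)$. By equivariance the result does not depend on this permutation. These maps are therefore permuted by $A_\lambda$.

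They are also intertwiners of $\G$. Indeed, $M_C$ and $M'_C$ are $G_C$-submodules of sums of copies of $V^{\otimes C}$, so that our maps are given by matrices over $\End_{G_C}(V^{\otimes C})$. By the first fundamental theorem of invariant theory, this algebra is spanned in the thin cases by Brauer or walled Brauer diagrams, with singletons allowed if the strands are cuttable. In the symmetric case it is spanned by partitions, some blocks of which are required to carry a given index of $\omega(\partial C)$. All these operators are products of elements of $W_C$ and $E_C$. By construction, the resulting expressions can be taken independent of $\omega$. Summed over $\Omega$, our maps are thus matrices whose entries are linear combinations of relations of $p$.

For a chain, we use in case (a) the differential of $K_C$ and the projection onto $H_C$, which is a quasi-isomorphism by Lemma \ref{LemEuler} and belongs to the algebra generated by $E_C$. In the other cases we use the zero differential and the identity. By the K\"unneth formula, the tensor product of all these maps is a quasi-isomorphism of $\Z_2$-graded complexes of representations of $\G\times A_\lambda$. This proves the claim.

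In case (a) we obtain $u_p(\alpha)$ by \eqref{EqH}, and in case (b) we obtain $0$. In case (c), the odd lines contribute the sign $\prod\varepsilon(\lambda_C)$ and the character $\eta$. Let $E'$ be the set of all elements of $E(p)\setminus F_0$ compatible with $F_0$. The reduction leading to \eqref{EqChi} also applies to $K(p;F_0,E')$, so that
\[
\chi_p(\alpha)=\Big(\prod_C\varepsilon(\lambda_C)\Big)\big\langle S^\mu\otimes\rho\otimes\eta,\ K(p;F_0,E')\big\rangle .
\]
If $E(p,q)$ contains $F_0$, then it is contained in $F_0\cup E'$, its elements being pairwise compatible. The set $Q$ of Lemma \ref{LemMobius} is therefore $\{q\mid E(p,q)=F_0\}$, and the proof is complete.
\end{proof}

\subsection{Tensor products}

We can now state the fusion rules.

\begin{thm}\label{ThmFusion}
Let $\G$ be a partition quantum group with $N\geq2$, and let $\CC$ be a category defining it, taken to be the largest one if $N\leq3$. Let $(p,\alpha)$ and $(q,\beta)$ be admissible labels and set $t=t(p)+t(q)$. Then the multiplicity of an irreducible representation $u_m(\gamma)$ in $u_p(\alpha)\otimes u_q(\beta)$ is the coefficient of $(m,\gamma)$ in
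\[
\mathsf M^{t}\,[X_\CC(p,q),\alpha\boxtimes\beta].
\]
Its multiplicity in $u^{\otimes w}$ is the coefficient of $(m,\gamma)$ in $\mathsf M^{|w|}[\Proj(w),1]$. If $N\geq2t$, no modification is needed: with $\Sigma=\Sym(p)\times\Sym(q)$,
\[
u_p(\alpha)\otimes u_q(\beta)\simeq\bigoplus_{m\in X_\CC(p,q)/\Sigma}\ \bigoplus_{\gamma\in\Irr(\Sym(m))}\Hom_{\Sigma_m}(\alpha\boxtimes\beta,\gamma)\otimes u_m(\gamma).
\]
\end{thm}

\begin{proof}
Condition $(*)$ holds by Lemma \ref{LemStar}. By Proposition \ref{PropStable} and Theorem \ref{ThmModification}, the tensor product is the image under $\chi$ of $\mathsf M^t[X_\CC(p,q),\alpha\boxtimes\beta]$. Since $\mathsf M$ lowers the number of strands of non-admissible labels, and labels without strands are admissible, this element involves only admissible labels. Their images under $\chi$ are the distinct irreducible representations. The same argument applies to $u^{\otimes w}$. The last assertion follows from Corollary \ref{CorInjective}.
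\end{proof}

\section{Special cases}\label{SecSpecial}

For a noncrossing category and $N\geq4$, the groups $\Sym(p)$ are trivial and no $u_p$ vanishes \cite[Sec 5.2]{FW}. Thus $\mathsf M$ is the identity, and Theorem \ref{ThmFusion} reduces to the rule $u_p\otimes u_q=\bigoplus_{m\in X_\CC(p,q)}u_m$ of that paper. We end with examples having one colour and crossings. We write $|$ for the identity partition and $\Delta$ for the four-block in $\CC(2,2)$.

\begin{ex}
For $O_N^*$, the partition $|^{\otimes k}$ has a single component. It is unitary, and its parts are the odd and the even points. Theorem \ref{ThmIrr} gives pairs of diagrams of sizes $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ with at most $N$ rows in total, in accordance with \cite{BV}.
\end{ex}

\begin{ex}
Simply discarding the non-admissible labels would give wrong fusion rules. Consider the hyperoctahedral group $H_2$, with $p=|^{\otimes2}$, $q=\Delta$ and $\alpha$ a character of $\Sym(p)=S_2$. The set $X_\CC(p,q)$ consists of $p\otimes q$ and of two mergers, which are isomorphic to $p$ and exchanged by $S_2$. Hence
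\[
[X_\CC(p,q),\alpha]=(p\otimes q,\alpha)+(p,\alpha)+(p,\alpha\otimes\mathrm{sgn}).
\]
In the first label, the strand of $q$ is a symmetric component with $n=0$ and $\lambda=(1)$. We have $y=(-1,0,-2,\dots)$, so that $\mu=\emptyset$, $\varepsilon=-1$ and $\mathsf M(p\otimes q,\alpha)=-(p,\alpha)$. We find $u_p(\alpha)\otimes u_q=u_p(\alpha\otimes\mathrm{sgn})$, as expected for the dihedral group of order $8$.
\end{ex}

\begin{ex}
Let $\CC=\langle\pi_k\rangle$, $k\geq2$, be one of the non-group-theoretical categories of \cite{RW2}. Its blocks have even size. It contains the flip of $\Delta\otimes\Delta$, but not the flip from $\Delta\otimes|$ to $|\otimes\Delta$. In $p=\Delta^{\otimes a}\otimes|\otimes\Delta^{\otimes b}$ the middle strand is rigid and the others are cuttable. The strands on each side lie in a symmetric component. These two components are distinct, because a transposition across the middle strand would produce the second flip. As $A$ fixes the only rigid strand, it is trivial.

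We thus obtain one irreducible representation for each pair of Young diagrams $\lambda,\mu$ with $|\lambda|+\lambda_1\leq N-1$ and $|\mu|+\mu_1\leq N-1$. Its dimension is $N\dim[\lambda]\dim[\mu]$, where $[\lambda]$ and $[\mu]$ are representations of $S_{N-1}$.
\end{ex}

\end{document}
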